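# Solving TAP and Adaptive TAP Equations at Finite Size for Ising Models with General Invariant Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study iterative solvers for the TAP equations of Ising models with orthogonally invariant couplings. Earlier convergence results for general invariant ensembles take the system size $N$ to infinity before the number of iterations, and they use a single Onsager coefficient. We prove convergence at fixed $N$, also for the adaptive TAP equations, which have $N$ Onsager coefficients and make no reference to an ensemble. Under the AT condition and one further scalar condition, both systems have an exact solution with high probability. After a warm start, a damped TAP iteration and damped expectation propagation (EP) converge to these solutions at rates independent of $N$. All but two eigenvalues of the Jacobian of undamped EP vanish in the limit, and an explicit $2\times2$ matrix gives the exact stability region for any damping. Even for the SK model there is a part of the AT region in which no common damping of means and variances stabilizes EP. The further condition follows from the AT condition for the SK, Hopfield and random orthogonal models, but not for every ensemble.

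## 1. Introduction

The TAP equations [2] describe the magnetizations of mean field spin glasses. For invariant random couplings their Onsager term is given by the R-transform of the spectrum [3]. The adaptive TAP equations [4] instead compute one Onsager term per site from the given matrix. They are the fixed point equations of expectation propagation [5], a standard method of approximate inference.

Opper, Çakmak and Winther [1] extended Bolthausen's iteration [6] to general invariant ensembles. Using dynamical functional theory, they argued that their algorithm is stable under the de Almeida–Thouless (AT) condition. They also posed the problem of finding a scheme that does not need the ensemble and converges to the adaptive TAP equations.

Their effective dynamics was later proved by Fan [7]. Çakmak and Opper [8] found a memory-free iteration, related to orthogonal and vector AMP [9, 10], which converges under the AT condition. Its state evolution was proved in [11]. In these works $N\to\infty$ comes first, so they produce approximate solutions and do not control an indefinitely long run on one matrix. The Gibbs measure itself is treated at high temperature in [11, 12, 13].

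Convergence at fixed $N$ is known for Gaussian matrices in spiked models, through local convexity of the TAP free energy [14, 15]. From these papers we take the idea of following message passing by a local method. For the SK model, positivity of the TAP Hessian under the AT condition is known [16].

Less is known about the adaptive equations. Çakmak and Opper [17] showed that the Onsager terms self-average in mean square, assuming that the site precisions are asymptotically free of the couplings. Entrywise local laws such as [18] likewise require an independent diagonal matrix. At a solution, however, the diagonal is a function of the couplings. The dynamics of diagonal EP for Gaussian measurement matrices is studied in [19].

In this paper we remove the independence assumption and solve the problem posed in [1], throughout the region where two explicit stability conditions hold. We also obtain convergence at fixed $N$ for the equations of [1], show that the AT condition alone does not guarantee stability, and determine which damping EP requires.

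Section 2 defines the model. Section 3 states two random matrix results. Section 4 gives the algorithms, the main theorems and examples. Section 5 proves the theorems and Section 6 discusses their scope. The random matrix proofs are in the appendices.

## 2. General Invariant Random Matrix Ensembles

We consider the Gibbs weight $\exp(\frac12S^\top JS+h^\top S)$ on $\{\pm1\}^N$, with
$$J=O^\top\Lambda O .$$
Here $O$ is Haar orthogonal and $\Lambda$ is a deterministic diagonal matrix of bounded norm. Its spectral law converges to a law $\mu$ that is not a point mass, and its largest entry converges to $\lambda_+=\max\operatorname{supp}\mu$. The empirical law of the deterministic fields $h_i$ converges in Wasserstein-2 distance to the law of a variable $H$. Random $\Lambda$ and $h$ independent of $O$ are covered by conditioning.

We write $\langle x,y\rangle=x^\top y/N$, $|x|^2=\langle x,x\rangle$, $\langle x\rangle=\langle x,\mathbf 1\rangle$ and $x\otimes x=xx^\top/N$. Vectors are multiplied entrywise and identified with diagonal matrices. The operator norm is $\|\cdot\|$ and the entrywise product of matrices is $\circ$. "W.h.p." means with probability tending to one as $N\to\infty$, and $o(1)$ tends to zero in probability.

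### 2.1 The R-transform and the Order Parameters

Let $G(z)=\int(z-\lambda)^{-1}d\mu(\lambda)$ for $z>\lambda_+$, and $R(x)=G^{-1}(x)-1/x$. We fix a solution $q\in(0,1)$, with $\chi=1-q<G(\lambda_+)$, of
$$q=\mathbb EM^2,\qquad M=\tanh(H+\sigma Z),\qquad\sigma^2=qR'(\chi),\tag{1}$$
where $Z$ is an independent standard Gaussian. Put $R_*=R(\chi)$, $r=R'(\chi)$ and
$$\alpha=\mathbb E(1-M^2)^2,\qquad p=2\,\mathbb EM^2(1-M^2),\qquad\kappa=\alpha-p .$$
The two stability parameters are
$$\ell=1-\alpha r,\qquad L=1-\kappa\,\big(r-qR''(\chi)\big).\tag{2}$$
The AT condition is $\ell>0$, and **we assume it throughout**. The number $1-L$ is the derivative in $q$ of the right side of (1). We will also need
$$\tau=\frac r\ell,\qquad\Delta=L-\kappa r\ell,\qquad w=\frac{\alpha L-\kappa\ell}{2\Delta}.\tag{3}$$

### 2.2 TAP and Adaptive TAP Equations

We always write $m=\tanh\psi$ and $D=1-m^2$. The TAP equations are
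$$\psi=h+Jm-R(1-|m|^2)\,m .\tag{4}$$
They are the stationarity conditions of the TAP free energy, whose Hessian in $m$ is
$$\mathcal H(m)=D^{-1}+R(1-|m|^2)-J-2R'(1-|m|^2)\,m\otimes m .\tag{5}$$
The adaptive TAP equations for $(\psi,V)\in\mathbb R^N\times\mathbb R^N$ are
$$\psi=h+Jm-Vm,\qquad\Sigma:=(D^{-1}+V-J)^{-1}\succ0,\qquad\Sigma_{ii}=D_i\ \text{ for all }i.\tag{6}$$

## 3. The Results of the Random Matrix Analysis

Our reference point comes from the iteration of [8]. Define
$$a(\lambda)=\frac1{\chi\,(G^{-1}(\chi)-\lambda)}-1,\qquad A=a(J),\qquad v=\int a^2d\mu,\qquad b=\frac\alpha{\chi^2}-1 .$$
Then $\int a\,d\mu=0$, and differentiating $R$ gives
$$r=\frac v{\chi^2(1+v)},\qquad\ell=\frac{1-vb}{1+v},\qquad\tau=\frac v{\chi^2(1-vb)} .\tag{7}$$
In particular $vb<1$. Starting from $u^1=(\sigma/\sqrt v)\mathbf 1$, iterate
$$\phi^k=Au^k,\qquad u^{k+1}=\chi^{-1}\tanh(h+\phi^k)-\phi^k .\tag{8}$$
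Fix a number of steps $t$, independent of $N$, and put
$$\psi_0=h+\phi^t,\quad m_0=\tanh\psi_0,\quad D_0=1-m_0^2,\quad Y=J-R_*,\quad\varepsilon_t=(vb)^{t/2}.$$
Constants $C,c$ and those in $O(\cdot)$ do not depend on $N$, $t$ or the accuracy $\delta$ used below. The following lemma is essentially known [8, 11]. Appendix A gives the short proof.

**Lemma 1.** The empirical law of $(h,\psi_0)$ converges to the law of $(H,H+\sigma Z)$. For fixed $t'>t$,
$$|h+Ym_0-\psi_0|+|\phi^{t'}-\phi^t|\le C\varepsilon_t+o(1).$$

Our first result concerns the matrices $\mathcal H_\theta=D_0^{-1}-Y-\theta\,m_0\otimes m_0$. Note that $\mathcal H(m_0)=\mathcal H_{2r}+o(1)$.

**Proposition 1.** In (i) and (ii) the constant $c>0$ may depend on $\theta$, and the matrix statements hold w.h.p. for every sufficiently large fixed $t$.

(i) If $L>0$, then $\Delta>0$ and $0<2rw<1$. If $\theta<1/w$ then $\mathcal H_\theta\succeq c$. If $\theta>1/w$ then $\mathcal H_\theta$ has an eigenvalue below $-c$.

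(ii) If $L<0$, then $\mathcal H_{2r}$ has an eigenvalue below $-c$.

(iii) $L>0$ holds whenever $\kappa\ge0$ or $qR''(\chi)\le r$.

The second result is a local law that holds simultaneously for all diagonal matrices near $D_0$, however they depend on $J$. For diagonal $E$ let
$$T(E)=(1-YE)^{-1}Y,\qquad\text{so that}\qquad(E^{-1}-Y)^{-1}=E+E\,T(E)\,E ,$$
and let $T_0=T(D_0)$. Call a vector *sparse* if it has at most $sN$ nonzero entries, and put $|x|_s=\max_{\#S\le sN}|x\mathbf 1_S|$.

**Proposition 2.** Let $L>0$. For every small $\delta>0$ there is $s\in(0,\delta^2)$ such that the following holds w.h.p. for every sufficiently large fixed $t$. For all $E$ in
$$\mathcal E=\{E:\ 0<E_i\le2,\ |E-D_0|\le\delta\sqrt s\}$$
the matrix $T=T(E)$ satisfies:

(a) $E^{-1}-Y\succeq c$ and $\|T\|\le C$.

(b) $|Tx|_s\le C\delta|x|$ for all sparse $x$. In particular $\max_i|T_{ii}|\le C\delta$.

(c) $\|T\circ T-\tau\,\mathbf 1\otimes\mathbf 1\|\le C\delta$.

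(d) $|TEm-T_0D_0m_0|\le C\delta$ whenever $|m-m_0|\le\delta$.

Moreover $|\operatorname{diag}T_0|=o(1)$ and
$$|T_0D_0m_0|_s\le C\delta,\qquad\langle D_0m_0,T_0D_0m_0\rangle=w-p/2+O(\delta).\tag{9}$$

## 4. The Two Stage Construction

The first stage consists of $t$ steps of (8). The second stage depends on which equations are to be solved.

For (4), fix $K>\limsup_N\|Y\|$ and let $\tanh_K$ be the inverse function of $x\mapsto\operatorname{artanh}x+Kx$. Starting from $m(0)=m_0$, iterate
$$m(k+1)=\tanh_K\!\Big(h+\big[J+K-R(1-|m(k)|^2)\big]m(k)\Big).\tag{10}$$
Each step needs one matrix–vector product and no memory.

For (6) we use parallel EP. From $(\psi,V)$ it computes the cavity parameters
$$\hat V_i=V_i+\frac1{D_i}-\frac1{\Sigma_{ii}},\qquad\hat\psi_i=\psi_i-\frac{m_i}{D_i}+\frac{[\Sigma(h+m/D-\psi)]_i}{\Sigma_{ii}},\tag{11}$$
and makes the damped update
$$V'=V+\eta_V(\hat V-V),\qquad\psi'=\psi+\eta_\psi(\hat\psi-\psi),\qquad\eta_V,\eta_\psi\in(0,1].\tag{12}$$
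The fixed points with $\Sigma\succ0$ are exactly the solutions of (6). Define
$$\mathcal M_\eta=I+\frac1\ell\begin{pmatrix}-\eta_V&\eta_Vr\\ \eta_\psi(2w\ell-p)&\eta_\psi(pr-\ell)\end{pmatrix},\qquad\Upsilon=R'(\chi)\,\mathbb E(1-M^4).\tag{13}$$
Let $\mathcal S_\eta$ be the set consisting of $1-\eta_V$, $1-\eta_\psi$ and the two eigenvalues of $\mathcal M_\eta$. Let $\varrho_\eta$ be the largest modulus in $\mathcal S_\eta$.

### 4.1 Summary

In each theorem $t$ is any sufficiently large fixed integer. The constants $\varepsilon,c,C>0$ and $\varrho$ do not depend on $N$.

**Theorem 1 (TAP equations).** If $L>0$, then w.h.p. $\mathcal H(m)\succeq c$ on $\{|m-m_0|\le\varepsilon\}$, and (4) has exactly one solution $m^{\rm TAP}$ in this set. For some $\varrho<1$ the iteration (10) satisfies
$$|m(k)-m^{\rm TAP}|\le C\varrho^k\qquad\text{for all }k\ge0 .$$
If $L<0$, then w.h.p. $\mathcal H(m_0)$ has an eigenvalue below $-c$.

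**Theorem 2 (adaptive TAP equations).** Let $L>0$. W.h.p. (6) has exactly one solution $(\psi^*,V^*)$ with $|\psi-\psi_0|\le\varepsilon$ and $\|V-R_*\|_\infty\le\varepsilon$. In probability,
$$\max_i|V_i^*-R(1-q)|\to0,\qquad|m^*-m^{\rm TAP}|\to0,$$
and the empirical law of $(h,\psi^*)$ converges to that of $(H,H+\sigma Z)$.

**Theorem 3 (expectation propagation).** Let $L>0$.

(i) The spectrum of the Jacobian of (12) at $(\psi^*,V^*)$ converges to $\mathcal S_\eta$ in Hausdorff distance, in probability. Hence the fixed point is w.h.p. linearly unstable if $\varrho_\eta>1$.

(ii) Let $\varrho_\eta<\varrho<1$. W.h.p., from every start with $|\psi-\psi_0|+\|V-R_*\|_\infty\le\varepsilon$, all EP iterates have $\Sigma\succ0$ and
$$|\psi(k)-\psi^*|+|V(k)-V^*|\le C\varrho^k\qquad\text{for all }k\ge0.$$
Here $\varepsilon$, $C$ and the required $t$ depend on $\eta$ and $\varrho$.

(iii) If $\eta_V/\eta_\psi>\Upsilon-1$, then $\varrho_\eta<1$ once both step sizes are small enough, their ratio being fixed. If $\eta_V/\eta_\psi<\Upsilon-1$, then $\varrho_\eta>1$.

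Thus a convergent choice of damping always exists. A common damping $\eta_V=\eta_\psi$ can be made to work if $\Upsilon<2$ and never works if $\Upsilon>2$. Without damping $\operatorname{tr}\mathcal M_\eta=-r\kappa/\ell$, so EP is unstable as soon as $r|\kappa|>2\ell$.

### 4.2 Independence of the Ensemble

The EP update uses only $J$ and $h$. The warm start needs a few scalars, and these can also be computed from the data. Replace $\mu$ and the law of $H$ in (1) by the empirical laws of the eigenvalues of $J$ and of the $h_i$. The right side of (1) then converges uniformly near $q$. Since $L\ne0$, the empirical equation has a root $q_N\to q$. Using this root changes $\psi_0$ and $R_*$ by $o(1)$, which Theorem 3(ii) allows. If (1) has several stable roots, the theorems apply to each.

In [1] the diagonal of $J$ is set to zero. For centered $\mu$ the diagonal is uniformly $o(1)$. Removing it from $J$ and subtracting it from $V$ leaves (6) and (11) unchanged. The proof of Theorem 1 tolerates an $o(1)$ change of $J$ in operator norm. So the results also hold with this convention.

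### 4.3 Example 1: The SK Model

Here $R(x)=\beta^2x$, so $L\ge\ell>0$ and the theorems hold in the whole open AT region. On the AT line $\Upsilon=2-\beta^2\kappa$. We show that $\Upsilon>2$ occurs inside the region for a uniform field $h$.

Every pair $(h,\sigma)$ solves (1) with $\beta^2=\sigma^2/q$. As $\sigma\to\infty$, we have $\sigma^2\alpha\to\infty$ uniformly for $0\le h\le2\sigma$, and $\sigma^2\alpha\to0$ uniformly for $h\ge\sigma^{3/2}$. So the largest root $h_\sigma$ of $\sigma^2\alpha=q$ lies between these values. By Gaussian integration by parts, $\kappa$ is a positive multiple of
$$\int_0^\infty\frac{\tanh x}{\cosh^2x}\,e^{-x^2/2\sigma^2}\Big[x\cosh\frac{hx}{\sigma^2}-h\sinh\frac{hx}{\sigma^2}\Big]dx .$$
At $h=h_\sigma$ the bracket is at most $x[\cosh(x/\sqrt\sigma)-4]$. Hence $\kappa<0$ for large $\sigma$, by dominated convergence. For $h$ slightly above $h_\sigma$ we get $\ell>0$ and $\Upsilon>2$. There EP is unstable under every common damping, but it converges with suitable unequal step sizes.

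### 4.4 Example 2: The Hopfield and Random Orthogonal Models

With the conventions of [1] and Hopfield load parameter $\alpha_0$, the R-transforms are
$$\frac{\beta^2\alpha_0x}{1+\beta\alpha_0x}\qquad\text{and}\qquad\frac{\sqrt{1+4\beta^2x^2}-1}{2x}.$$
Both are concave for $x>0$. By Proposition 1(iii), the AT condition again suffices.

### 4.5 Example 3: An Ensemble for which the AT Condition Is Not Enough

Take a uniform field with $\tanh^2h>1/3$. For small $\sigma$ we have $\kappa<0$ and $\alpha\sigma^2<q$. Put $r=\sigma^2/q$ and define $v>0$ by the first identity in (7). For $x>v$, let $a$ equal $x$ with probability $v/(x^2+v)$ and $-v/x$ otherwise. Let $\mu$ be the centered law of $-1/(\chi(1+a))$.

Then (1) holds and $\ell>0$, for every $x$. The third moment of $a$ is $v(x-v/x)$. By (C.2) below, $R''(\chi)\to\infty$ as $x\to\infty$, so $L<0$ for large $x$. By Theorem 1, the approximate solutions produced by (8) are then saddle points of the TAP free energy. This instability is static, whereas the stability analysis of [1] examines the time dependent fluctuations.

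## 5. The Stability of TAP Fixed Points

We now derive the theorems from the two propositions. The last claim of Theorem 1 is Proposition 1(ii), so let $L>0$. We work on the event of Proposition 2 and absorb $o(1)$ terms into $\delta$.

### 5.1 The TAP Iteration

For $D\in\mathcal E$, part (d) and (9) give $\langle m_0,(D^{-1}-Y)^{-1}m_0\rangle=w+O(\delta)$. Since $2rw<1$, part (a) gives, for small $\delta$,
$$D^{-1}-Y-2r\,m_0\otimes m_0\succeq c .\tag{14}$$
If $|m-m_0|\le\varepsilon$ with $\varepsilon$ small, then $D\in\mathcal E$, and $\mathcal H(m)$ differs from this matrix by $O(\varepsilon)+o(1)$. This proves strong convexity and uniqueness.

Write (10) as a map in the variable $\zeta=\operatorname{artanh}m+Km$. Let $B=Y+K+2r\,m_0\otimes m_0$, so that $c\preceq B\preceq C$. The Jacobian of the map is
$$B\,(D^{-1}+K)^{-1}+O(\varepsilon)+o(1).$$
By (14), $D^{-1}+K\succeq B+c$. Hence $B^{1/2}(D^{-1}+K)^{-1}B^{1/2}$ has its spectrum in $[0,1-c']$ for some $c'>0$. The map is therefore a contraction in the norm $|B^{-1/2}\cdot|$ on a ball of fixed radius around the starting point.

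By Lemma 1 it moves the center by $O(\varepsilon_t)+o(1)$. For large $t$, Banach's fixed point theorem proves Theorem 1. It also gives $|m^{\rm TAP}-m_0|\le C\varepsilon_t+o(1)$.

### 5.2 One Step of Expectation Propagation

Put $\varepsilon_1=\delta\sqrt s/4$. By (b) there is $C_1\ge1$ with $|T_{ii}/(1+E_iT_{ii})|\le C_1\delta$ on $\mathcal E$. Let
$$\mathcal U=\{(\psi,V):\ |\psi-\psi_0|\le\varepsilon_1,\ |V-R_*|\le\varepsilon_1,\ \|V-R_*\|_\infty\le C_1\delta\}.$$
For a state in $\mathcal U$, set $E=D/(1+D(V-R_*))$. Then $E\in\mathcal E$ and $\Sigma=E+ETE\succ0$. With the residual $\rho=h+Jm-Vm-\psi$ we have $\Sigma(h+m/D-\psi)=m+\Sigma\rho$. So (11) becomes
$$\hat V_i=R_*+\frac{T_{ii}}{1+E_iT_{ii}},\qquad\hat\psi_i=\psi_i-m_i(\hat V_i-V_i)+\frac{[(1+TE)\rho]_i}{1+E_iT_{ii}} .\tag{15}$$
In particular, the update preserves the constraint $\|V-R_*\|_\infty\le C_1\delta$.

Compare $(\psi,V)$ with a second state $(\psi^\circ,V^\circ)\in\mathcal U$, whose defect is $\epsilon^\circ=|\rho^\circ|+|\hat V^\circ-V^\circ|$. Put
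$$x=\psi-\psi^\circ,\qquad y=V-V^\circ,\qquad n=|x|+|y|,$$
$$\bar x=-2\langle m_0D_0,x\rangle,\qquad\bar y=\langle y\rangle,\qquad y^\perp=y-\bar y\mathbf 1 .$$

*The variances.* From $\partial T_{ii}/\partial E_j=T_{ij}^2$ we get $\partial\hat V_i/\partial E_j=T_{ij}^2/(1+E_iT_{ii})^2$ for $j\ne i$, and $0$ for $j=i$. By (b) and (c), this Jacobian is $\tau\mathbf 1\otimes\mathbf 1+O(\delta)$ on the convex set $\mathcal E$. Also
$$E-E^\circ=\frac{EE^\circ}{DD^\circ}(D-D^\circ)-EE^\circ y .$$
The fraction is uniformly $1+O(\delta)$. The vector $EE^\circ$ is within $O(\delta)$ of $D_0^2$ in the norm $|\cdot|$, and the secant slope of $D$ is within $O(\delta)$ of $-2m_0D_0$. By the Cauchy–Schwarz inequality,
$$\hat V-\hat V^\circ=\hat c\,\mathbf 1+O(\delta n),\qquad\hat c=\tau\big(\bar x-\alpha\bar y-\langle D_0^2,y^\perp\rangle\big).\tag{16}$$

*The means.* Write $m-m^\circ=\tilde Dx$, where $\tilde D$ is the secant slope of $\tanh$. Then
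$$\rho=\rho^\circ-(1-Y\tilde D)x-m^\circ y-(V-R_*)\tilde Dx,$$
$$(1+TE)(1-Y\tilde D)=1+T(E-\tilde D).$$
Insert these identities and (16) into (15), and use $\|y\|_\infty\le2C_1\delta$ and (d). This gives
$$\hat\psi-\psi^\circ=T(\tilde D-E)x-\bar y\,T_0D_0m_0-\hat c\,m_0-TE(m^\circ y^\perp)+O(\delta n+\epsilon^\circ).\tag{17}$$
The cancellation of the term $x$ reflects the similarity of EP to Newton's method, observed in the large data limit in [20].

The matrix $\tilde D-E$ need not have small operator norm. However, it is bounded and $|\tilde D-E|\le\delta\sqrt s$, so at most $sN$ of its entries exceed $\delta$ in modulus. By (a) and (b),
$$|T(\tilde D-E)x|\le C|x|_s+C\delta|x|,\qquad|T(\tilde D-E)x|_s\le C\delta|x|.\tag{18}$$

### 5.3 Existence and Convergence

Let $x'=\psi'-\psi^\circ$, $y'=V'-V^\circ$ and $\epsilon=\delta n+\epsilon^\circ$. Equations (9) and (16)–(18), together with $|m_0|_s\le\delta$, give a triangular system:
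$$\begin{aligned}
|y'^\perp|&\le(1-\eta_V)|y^\perp|+C\epsilon,\\
|x'|_s&\le(1-\eta_\psi)|x|_s+C(|y^\perp|+\epsilon),\\
(\bar y',\bar x')^\top&=\mathcal M_\eta(\bar y,\bar x)^\top+O(|y^\perp|+|x|_s+\epsilon),\\
|x'|&\le(1-\eta_\psi)|x|+C(|y^\perp|+|x|_s+|\bar y|+|\bar x|+\epsilon).
\end{aligned}\tag{19}$$
To check the third line, note that up to the stated errors the undamped step sends $\bar y$ to $\tau(\bar x-\alpha\bar y)$ and $\bar x$ to $(2w-p)\bar y+p\tau(\bar x-\alpha\bar y)$. Then use $1+\tau\alpha=1/\ell$.

From (3) we have $1-2rw=\ell L/\Delta$, and $\Upsilon=r(\alpha+p)$. Therefore
$$\det(\mathcal M_\eta-I)=\eta_V\eta_\psi\frac L\Delta>0,\qquad\operatorname{tr}(\mathcal M_\eta-I)=\frac{\eta_\psi(\Upsilon-1)-\eta_V}\ell .$$
If the trace is negative, both eigenvalues of $\mathcal M_\eta-I$ have negative real part, and scaling $\eta$ down gives $\varrho_\eta<1$. If it is positive, $\mathcal M_\eta$ has an eigenvalue with real part above one. This proves Theorem 3(iii).

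Now let $\varrho_\eta<\varrho'<\varrho<1$. Choose a norm $\|\cdot\|_*$ on $\mathbb R^2$ in which $\mathcal M_\eta$ has norm at most $\varrho'$, and define
$$\mathcal N(x,y)=W^3|y^\perp|+W^2|x|_s+W\|(\bar y,\bar x)\|_*+|x| .$$
This norm is equivalent to $n$, with constants independent of $N$, $s$ and $t$. By (19),
$$\mathcal N(x',y')\le(\varrho'+C/W+CW^3\delta)\,\mathcal N(x,y)+CW^3\epsilon^\circ .$$
Taking first $W$ large and then $\delta$ small, we obtain
$$\mathcal N(x',y')\le\varrho\,\mathcal N(x,y)+C\epsilon^\circ .\tag{20}$$

First take $(\psi^\circ,V^\circ)=(\psi_0,R_*\mathbf 1)$. Lemma 1 and $|\operatorname{diag}T_0|=o(1)$ give $\epsilon^\circ\le C\varepsilon_t+o(1)$. Let $\mathcal B\subset\mathcal U$ be a small $\mathcal N$-ball of fixed radius around this point, intersected with $\{\|V-R_*\|_\infty\le C_1\delta\}$. For large $t$, (15) and (20) show that EP maps the compact convex set $\mathcal B$ continuously into itself. Brouwer's theorem gives a fixed point $(\psi^*,V^*)$, and (20) gives $|\psi^*-\psi_0|\le C\varepsilon_t+o(1)$.

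Next take $(\psi^\circ,V^\circ)=(\psi^*,V^*)$, so that $\epsilon^\circ=0$. Then (20) gives uniqueness in $\mathcal U$ and geometric convergence from every start in $\mathcal B$. This proves Theorem 3(ii) and the first claim of Theorem 2.

Repeat the construction with an arbitrarily small $\delta'$ and a sufficiently large $t'$. By Lemma 1 the new solution lies in the original set $\mathcal U$, so it is the same solution. Hence $\|V^*-R_*\|_\infty\le C_1\delta'$ and $|\psi^*-h-\phi^{t'}|\le C\varepsilon_{t'}+o(1)$. In the same way $m^{\rm TAP}$ does not depend on $t$. Letting $\delta'\to0$ and $t'\to\infty$ completes the proof of Theorem 2.

### 5.4 The Spectrum of the Jacobian

The solution $(\psi^*,V^*)$ does not depend on $\eta$, and (16) and (17) hold for any small $\delta$. Let $(\psi,V)$ tend to $(\psi^\circ,V^\circ)=(\psi^*,V^*)$. Then $\tilde D\to D$, and $\|D-E\|=O(\delta)$, so the first term of (17) is $O(\delta n)$.

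Use the coordinates $y^\perp$, $(\bar y,\bar x)$, and the part of $x$ orthogonal to $m_0D_0$. Up to $O(\delta)$ in operator norm, the Jacobian is block triangular with bounded off-diagonal blocks. Its diagonal blocks are
$$(1-\eta_V)I,\qquad\mathcal M_\eta,\qquad(1-\eta_\psi)I .$$
The resolvent of this triangular matrix is bounded, uniformly in $N$, outside any neighborhood of $\mathcal S_\eta$. A perturbation of size $O(\delta)$ therefore keeps the spectrum near $\mathcal S_\eta$ and preserves the ranks of the Riesz projections. Since $\delta$ is arbitrary, Theorem 3(i) follows. ∎

## 6. Discussion and Outlook

We have shown that both the TAP and the adaptive TAP equations can be solved to any accuracy on a single large matrix, with a number of iterations that does not grow with $N$. The stability of EP is decided by two collective modes, the mean Onsager coefficient and the mean susceptibility. Their coupling explains why the variances may have to be updated faster than the means.

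The results have some limits. They assume $q>0$ and exclude the critical cases $\ell=0$ and $L=0$. They require the warm start (8), and we do not claim that EP converges from an arbitrary initial point. They concern solutions of the equations. Identifying a solution with the Gibbs magnetization is a separate problem, settled at sufficiently high temperature in [12]. Natural next steps are sequential EP, other spin distributions and structured deterministic matrices.

## Appendix A. Proof of Lemma 1

Suppose that the values of $O$ on a subspace $\mathcal W$ of fixed dimension have been revealed. Then the restriction of $O$ to $\mathcal W^\perp$ is a uniformly distributed isometry onto $(O\mathcal W)^\perp$ [9, Lemma 4]. Call a quantity *known* if it is a function of what has been revealed, and let $\Pi$ be the projection on $\mathcal W$. For a known vector $x$ of bounded norm,
$$Ox=O\Pi x+|x-\Pi x|\,z+o(1).\tag{A.1}$$
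Here $z$ is a *fresh* standard Gaussian vector, meaning that it is independent of everything known. The same holds for $O^\top$.

Let $f(H,\phi)=\chi^{-1}\tanh(H+\phi)-\phi$. At $\phi=\sigma Z$ we have
$$\mathbb E\,\partial_\phi f=0,\qquad\mathbb E(\partial_\phi f)^2=b,\qquad\mathbb Ef^2=q/\chi^2-\sigma^2=\sigma^2/v .$$
Define recursively $U_1=\sigma/\sqrt v$, $U_{k+1}=f(H,\Phi_k)$ and $\mathcal C_{kl}=\mathbb EU_kU_l$, where $\Phi\sim N(0,v\mathcal C)$ is independent of $H$. Each $\Phi_k$ has variance $\sigma^2$, and $\mathbb EU_k\Phi_l=0$ by Stein's lemma. The matrix $\mathcal C$ is nonsingular by induction, because $U_{k+1}$ has positive variance given $H,\Phi_1,\dots,\Phi_{k-1}$.

We claim that, in Wasserstein-2 distance, the rows of $(h,\phi^1,\dots,\phi^t)$ converge to $(H,\Phi)$, and the rows of $(\Lambda,Ou^1,\dots,Ou^t)$ converge to $\mu\otimes N(0,\mathcal C)$. Argue by induction.

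The vector $u^k$ is asymptotically orthogonal to the earlier $\phi^l$. By (A.1), $Ou^k$ is a combination of the earlier $Ou^l$ and a fresh Gaussian. Since $\int a\,d\mu=0$, the vector $a(\Lambda)Ou^k$ is asymptotically orthogonal to all $Ou^l$ with $l\le k$. So $\phi^k$ is a combination of the earlier $\phi^l$ and a fresh Gaussian. The covariances follow because $O$ preserves inner products.

Expand $f$ in Hermite polynomials and use $1-x^j\le j(1-x)$ on $[-1,1]$. This gives
$$\mathbb E(\Phi_{k+1}-\Phi_k)^2=v\,\mathbb E(U_{k+1}-U_k)^2\le vb\,\mathbb E(\Phi_k-\Phi_{k-1})^2 ,$$
so the increments at step $t$ are $O(\varepsilon_t)$ and summable. Finally, $A=\chi Y(1-\chi Y)^{-1}$ implies $\chi Y(u^t+\phi^t)=\phi^t$. Since $m_0=\chi(u^{t+1}+\phi^t)$, we get $h+Ym_0-\psi_0=\chi Y(u^{t+1}-u^t)$. ∎

## Appendix B. Two Lemmas on Haar Matrices

In this appendix $\chi,v,b$ are generic. The expansion in alternating products of centered matrices is standard in free probability, and was applied to EP in [17].

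**Lemma 2.** Let $O$ be revealed on $\mathcal W$. Let $F$ and $\hat A$ be known bounded symmetric matrices whose normalized traces tend to $0$ and whose squares have normalized traces tending to $b$ and $v$. Put $A=O^\top\hat AO$. Let $y$ be a known unit vector with $|\Pi y|\to0$. Then, jointly for finitely many $k\ge0$,
$$O(FA)^ky=(vb)^{k/2}z_k+o(1),\qquad A(FA)^ky=\sqrt v\,(vb)^{k/2}z_k'+o(1),$$
where the $z_k,z_k'$ are independent fresh standard Gaussian vectors.

*Proof.* By (A.1), $Oy=z_0+o(1)$. The vector $\hat Az_0$ has norm $\sqrt v+o(1)$. It is asymptotically orthogonal to $z_0$, because the normalized trace vanishes, and to everything known earlier, by independence. Hence $O^\top\hat Az_0=\sqrt v\,z_0'+o(1)$. The same reasoning applies to $Fz_0'$, and so on. ∎

**Lemma 3.** Let $B_1,B_2$ be deterministic symmetric matrices with spectra in a fixed compact subset of $(0,\infty)$. Suppose that their spectral laws converge to laws with common mean $\chi$ and variances $\chi^2b$ and $\chi^2v$, where $vb<1$. If $O$ is Haar, then for some $c>0$, w.h.p.
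$$B_1^{-1}+O^\top B_2^{-1}O\succeq1/\chi+c .$$

*Proof.* We use two published results.

- If $F$ and $A$ are free centered elements of a tracial $W^*$-probability space, the spectral radius of $FA$ is $\|F\|_2\|A\|_2$ [21, Proposition 4.1].
- The norm of any polynomial in independent GOE matrices $X_1,X_2$ converges almost surely to the norm of that polynomial in free semicircular elements [22].

First let $\chi(1+F)$ and $\chi(1+A)$ be free, positive and invertible, with $F,A$ centered and $\|F\|_2\|A\|_2<1$. For $y\in[0,1]$ the self-adjoint element
$$(1+yF)^{-1}+(1+yA)^{-1}-1=(1+yF)^{-1}(1-y^2FA)(1+yA)^{-1}\tag{B.1}$$
is invertible. It equals $1$ at $y=0$, so it is positive at $y=1$.

Given a small $\epsilon>0$, choose continuous, nondecreasing, positive and uniformly bounded functions $\varphi_j$ as follows. Take the quantile function of the limit law of $B_j$, composed with the semicircle distribution function. Shift it slightly to the left and upward, raise it above $\sup_N\|B_j\|$ near the right edge, and smooth it. Adding constants, we can make both means under the semicircle law equal to $\chi+\epsilon$. The variances change by an amount that vanishes with $\epsilon$.

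W.h.p. the ordered eigenvalues of $\varphi_j(X_j)$ dominate those of $B_j$. The eigenvectors of $X_j$ are Haar and independent of the eigenvalues. So, after a common rotation, the pair $(B_1,O^\top B_2O)$ can be coupled to lie below $(\varphi_1(X_1),\varphi_2(X_2))$. Norm convergence extends to continuous functions of $X_j$ by polynomial approximation. With (B.1) this gives the lower bound $1/(\chi+\epsilon)-o(1)$, and hence $1/\chi-o(1)$.

To gain a margin, apply this bound to $(B_j^{-1}-\omega_j)^{-1}$. Choose the $\omega_j$ so that both limiting means equal $\chi+\chi^2\zeta$, with $\zeta>0$ small. Then $\omega_1=\zeta/(1+b)+O(\zeta^2)$ and $\omega_2=\zeta/(1+v)+O(\zeta^2)$. The resulting lower bound is
$$\frac1{\chi+\chi^2\zeta}+\omega_1+\omega_2-o(1)=\frac1\chi+\frac{\zeta(1-vb)}{(1+v)(1+b)}+O(\zeta^2)-o(1).\qquad∎$$

## Appendix C. Proof of Proposition 1

From now on $O$ is revealed on $\mathcal W=\operatorname{span}\{u^k,\phi^k:k\le t\}$. The difficulty is to obtain bounds that do not deteriorate as $t$ grows.

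### C.1 Coordinates

For $\xi\in\mathbb R^t$ define the random variables
$$e(\xi)=\xi^\top\mathcal C^{-1/2}U,\qquad g(\xi)=\xi^\top\mathcal C^{-1/2}\Phi/\sqrt v .$$
The maps $e$ and $g$ are isometries with orthogonal ranges. We use the same symbols for the corresponding combinations of the vectors $u^k$ and $\phi^k$, and $\Pi$ also for the projection on the span of these variables. For the vectors, $Ae(\xi)=\sqrt v\,g(\xi)$ holds exactly.

Let $\xi_*$ be the unit vector with $e(\xi_*)=\sqrt v\,U_t/\sigma$ and $g(\xi_*)=\Phi_t/\sigma$. Put $\mathsf D=\cosh^{-2}(H+\Phi_t)$ and $\mathsf F=\mathsf D/\chi-1$.

If $\xi\perp\xi_*$, then $g(\xi)$ is independent of $(H,\Phi_t)$. Also $\mathbb E\mathsf F=0$, and $U_t=f(H,\Phi_t)+O(\varepsilon_t)$ in $L^2$. Hence
$$\Pi\big[\sqrt v\,\mathsf Fg(\xi)\big]=e(\mathsf K\xi)+O(\varepsilon_t\|\xi\|)\qquad(\xi\perp\xi_*),\tag{C.1}$$
where $\mathsf K$ is a linear map of $\xi_*^\perp$ to itself. Since $\mathbb E[\mathsf F^2g(\xi)^2]=b\|\xi\|^2$, we have $\|\mathsf K\|\le\sqrt{vb}<1$. This bound is the source of the uniformity in $t$.

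Let $Q$ be the Gram matrix of the functions $1$ and $a/\sqrt v$ under the positive weight $(1+a)d\mu$, and let $d=\det Q>0$. Differentiating $R$ twice gives
$$Q=\begin{pmatrix}1&\sqrt v\\ \sqrt v&v+d\end{pmatrix},\quad d=1-v+\frac1v\int a^3d\mu,\quad R''(\chi)=\frac{2r}\chi(\gamma-1),\quad\gamma=\frac d{(1+v)^2}.\tag{C.2}$$

### C.2 Regularization

Fix a small $\omega\ne0$ and take $t$ so large that $\varepsilon_t\le\omega^2$. Put
$$D_\omega=(D_0^{-1}-\omega)^{-1},\qquad B_1=D_\omega+\omega^4,\qquad B_2=(G^{-1}(\chi_\omega)-\Lambda)^{-1},$$
where $\chi_\omega=\chi+\alpha\omega+O(\omega^2)$ is the limit of $\langle B_1\rangle$. Let $\tilde m=\chi(u^t+\phi^t)\in\mathcal W$, which is within $O(\varepsilon_t)+o(1)$ of $m_0$. Define
$$\tilde{\mathcal H}=B_1^{-1}+O^\top B_2^{-1}O-1/\chi_\omega-\theta\,\tilde m\otimes\tilde m .$$
Since $O^\top B_2^{-1}O-1/\chi_\omega=R(\chi_\omega)-J$, we have w.h.p.
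$$\mathcal H_\theta=\tilde{\mathcal H}+(D_\omega^{-1}-B_1^{-1})+\ell\omega+O(\omega^2).\tag{C.3}$$

If $\omega>0$ and $\tilde{\mathcal H}\succeq0$, this gives $\mathcal H_\theta\succeq\ell\omega/2$.

Suppose instead that $\omega<0$ and $\langle x,\tilde{\mathcal H}x\rangle<0$ for a unit vector $x$. Then $\langle x,B_1^{-1}x\rangle\le C$. The vector $x'=D_\omega B_1^{-1}x$ satisfies $\langle x',D_\omega^{-1}x'\rangle\le\langle x,B_1^{-1}x\rangle$ and $|x'-x|^2\le C\omega^4$. By (C.3), $\langle x',\mathcal H_\theta x'\rangle\le\ell\omega/2<0$.

It therefore suffices to decide whether $\tilde{\mathcal H}$ is positive.

### C.3 The Schur Complement

Let $\Omega_1$ and $\Omega_2$ be the compressions of $B_1^{-1}$ to $\mathcal W^\perp$ and of $B_2^{-1}$ to $(O\mathcal W)^\perp$. Let $\tilde O$ be the unrevealed part of $O$. The block of $\tilde{\mathcal H}$ on $\mathcal W^\perp$ is
$$\mathcal H_\perp=\Omega_1+\tilde O^\top\Omega_2\tilde O-1/\chi_\omega .$$
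By interlacing, $\Omega_j^{-1}$ has the same limit law as $B_j$. For small $\omega$ Lemma 3 applies, so w.h.p. $\mathcal H_\perp$ is positive with bounded inverse.

Write $\Omega_1^{-1}=\chi_\omega(1+F')$ and $\tilde O^\top\Omega_2^{-1}\tilde O=\chi_\omega(1+A')$. By (B.1), $(1-F'A')^{-1}$ is bounded and
$$\mathcal H_\perp^{-1}=\chi_\omega(1+A')(1-F'A')^{-1}(1+F').$$
Expand the middle factor to order $k$, with remainder $(1-F'A')^{-1}(F'A')^k$. By Lemma 2, the remainder applied to a known vector is geometrically small in $k$. So for known bounded $x,y$,
$$\langle x,\mathcal H_\perp^{-1}y\rangle=\langle x,\Omega_1^{-1}y\rangle+o(1),\qquad\langle x,\tilde O\mathcal H_\perp^{-1}y\rangle=o(1).$$
By symmetry, $\langle x,\tilde O\mathcal H_\perp^{-1}\tilde O^\top y\rangle=\langle x,\Omega_2^{-1}y\rangle+o(1)$.

Consequently the Schur complement of $\tilde{\mathcal H}$ on $\mathcal W$ contains the Schur complements of $B_1^{-1}$ and $B_2^{-1}$ as separate summands. These are the inverses of the compressions of $B_1$ to $\mathcal W$ and of $B_2$ to $O\mathcal W$. By Appendix A, the compressions converge to matrices $P_\omega$ and $\chi Q\otimes I_t+O(\omega)$, where
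$$y^\top P_\omega y=\mathbb E[\mathsf Dy^2]+O(\omega)\|y\|^2 .$$
For $x=e(x_e)+g(x_g)$, the limiting Schur complement is therefore
$$S(x)=x^\top P_\omega^{-1}x+\frac1\chi\Big[\frac{\|\sqrt v\,x_e-x_g\|^2}d-\|x_g\|^2\Big]-\theta\,\mathbb E[x\,\chi(U_t+\Phi_t)]^2+O(\omega)\|x\|^2.\tag{C.4}$$

### C.4 Reduction to Two Dimensions

Let $P_*$ be the Gram matrix of $\sqrt v\,f(H,\sigma Z)/\sigma$ and $Z$ under the weight $1-M^2$. Let $S_*$ be the form (C.4) on this two-dimensional space, with $P_*$ in place of $P_\omega$, with $M$ in place of $\chi(U_t+\Phi_t)$, and without the error term. It does not depend on $t$ or $\omega$. Decompose
$$x=x_*+e(\xi_1)+g(\xi_2),\qquad x_*\in\operatorname{span}\{e(\xi_*),g(\xi_*)\},\qquad\xi_1,\xi_2\perp\xi_* .$$
Put $\nu=\sqrt v\,\xi_1-\xi_2$ and $y_*=P_*^{-1}x_*$.

*Suppose that $S_*$ is positive definite.* Use $x^\top P_\omega^{-1}x\ge2x^\top y-y^\top P_\omega y$ with
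$$y=y_*+\chi^{-1}\big[\vartheta\sqrt v\,e(\xi_2)+(1-\vartheta)g(\xi_2)\big],\qquad0<\vartheta<1 .$$
We have $2x^\top y=2x_*^\top y_*+2\chi^{-1}(\|\xi_2\|^2+\vartheta\,\nu^\top\xi_2)$. By (C.1),
$$\mathbb E[\mathsf Dy^2]=y_*^\top P_*y_*+\chi^{-1}\big[(1-2\vartheta)\|\xi_2\|^2+2\vartheta\,\xi_2^\top\mathsf K\xi_2\big]+O\big(\vartheta^2\|\xi_2\|^2+\vartheta\|x_*\|\|\xi_2\|+\varepsilon_t\|x\|^2\big).$$
Therefore
$$\begin{aligned}S(x)\ge{}&S_*(x_*)+\frac1\chi\Big[\frac{\|\nu\|^2}d+2\vartheta\,\nu^\top\xi_2+2\vartheta(1-\sqrt{vb})\|\xi_2\|^2\Big]\\&-C\big(\vartheta^2\|\xi_2\|^2+\vartheta\|x_*\|\|\xi_2\|+|\omega|\|x\|^2\big).\end{aligned}$$
The mixed terms are absorbed by half of $S_*(x_*)$ and half of the $\|\nu\|^2$ term, at a cost $O(\vartheta^2)\|\xi_2\|^2$. Taking first $\vartheta$ and then $\omega$ small makes $S$ positive definite. Hence w.h.p. $\tilde{\mathcal H}\succ0$.

*Suppose that $S_*(x_*)<0$ for some unit $x_*$.* We have $\Pi[\mathsf Dy_*]=x_*+e(\xi_0)+O(\varepsilon_t)$ for a bounded $\xi_0\perp\xi_*$. Put
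$$\xi=\sqrt v\,(1-\mathsf K)^{-1}\xi_0,\qquad y=y_*+\chi^{-1}g(\xi),\qquad x=P_\omega y .$$
By (C.1), up to $O(\omega)$ this $x$ has components $x_*$, $\xi_1=\xi_0+\mathsf K\xi/\sqrt v$ and $\xi_2=\xi$. So $\nu=O(\omega)$. Also
$$x^\top P_\omega^{-1}x=y^\top P_\omega y=y_*^\top P_*y_*+\|\xi\|^2/\chi+O(\omega).$$
Hence $S(x)=S_*(x_*)+O(\omega)<0$, and w.h.p. $\tilde{\mathcal H}$ has a negative eigenvalue.

### C.5 The Two-Dimensional Form

Use the coordinates $x_1=\mathbb E[xM]$ and $x_2=\mathbb E[x\,\sigma Z]$, and put $\kappa_1=2\sigma^2\kappa/\chi$. By Stein's lemma, the Gram matrix of $(M,\sigma Z)$ under the weight $1-M^2$ is
$$\Gamma=\begin{pmatrix}p/2&\sigma^2\kappa\\ \sigma^2\kappa&\sigma^2\chi(1-\kappa_1)\end{pmatrix},\qquad\det\Gamma=\tfrac12\sigma^2\chi\,(p-\alpha\kappa_1)>0 .$$
By (7) and (C.2), $L=1-\kappa r+\kappa_1(\gamma-1)$ and
$$S_*=(x_1,x_2)\,\Gamma^{-1}(x_1,x_2)^\top+\frac{(r\chi x_1-x_2)^2/\gamma-x_2^2}{\chi\sigma^2}-\theta x_1^2 .$$
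Let $\Gamma'$ be the matrix of the middle term. Then
$$\det\Gamma'=-\frac1{\gamma q^2},\qquad\operatorname{tr}\Gamma\Gamma'=\frac{pr\chi}{2\gamma q}-\frac{2r\kappa}\gamma+(1-\kappa_1)\Big(\frac1\gamma-1\Big),$$
which gives $\gamma\det(1+\Gamma\Gamma')=1+\kappa_1(\gamma-1)-2r\kappa+\alpha r^2\kappa=\Delta$. Further,
$$(S_*)_{22}=\frac1{\chi\sigma^2}\Big[\frac p{p-\alpha\kappa_1}-1+\frac1\gamma\Big]=\frac{\alpha L-\kappa\ell}{2\gamma\det\Gamma},\tag{C.5}$$
and so
$$\gamma\det\Gamma\,\det S_*=\Delta-\tfrac\theta2(\alpha L-\kappa\ell).\tag{C.6}$$
At $\theta=2r$ the right side of (C.6) equals $\ell L$. If $L<0$ the determinant is negative, which proves (ii).

If $\kappa\ge0$, the bracket in (C.5) is positive. Hence $\alpha L>\kappa\ell\ge0$. If $\kappa<0$ and $qR''\le r$, then $L\ge1$. This proves (iii).

Finally let $L>0$. For either sign of $\kappa$ we then have $\alpha L-\kappa\ell>0$. So $(S_*)_{22}>0$ and $\Delta=\ell L+r(\alpha L-\kappa\ell)>0$, and therefore $0<2rw<1$. By (C.6), $S_*$ is positive definite for $\theta<1/w$ and indefinite for $\theta>1/w$. This proves (i). ∎

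## Appendix D. Proof of Proposition 2

We first treat $E=D_0$ and then perturb.

### D.1 Boundedness and Known Vectors

Proposition 1 gives $D_0^{-1}-Y\succeq c$. Combining this with $D_0^{-1}-Y\succeq D_0^{-1}-C$ gives $1-X\succeq c'>0$ for $X=D_0^{1/2}YD_0^{1/2}$. Hence
$$T_0=Y+YD_0^{1/2}(1-X)^{-1}D_0^{1/2}Y\tag{D.1}$$
is bounded. The matrix $\mathcal H_\theta$ is positive exactly when $\theta\langle m_0,\mathcal H_0^{-1}m_0\rangle<1$. So Proposition 1(i) gives $\langle m_0,\mathcal H_0^{-1}m_0\rangle=w+O(\delta)$ for large $t$. This is the second part of (9).

Put $F=D_0/\chi-1$. From $A=\chi Y(1-\chi Y)^{-1}$ we get
$$\chi T_0(1-FA)=A,\qquad\chi T_0=\sum_{j<k}A(FA)^j+\chi T_0(FA)^k .\tag{D.2}$$
Apply Lemma 2 and let $k\to\infty$. For a known unit $y$ with $|\Pi y|\to0$, a known bounded vector $x$ and a known bounded diagonal matrix $B$, we obtain
$$\langle x,T_0y\rangle=o(1),\qquad\langle T_0y,BT_0y\rangle=\tau\langle B\rangle+o(1).\tag{D.3}$$
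These estimates hold for any known choice of $x,y,B$, in particular for the worst one, so they are uniform.

The unit coordinate vectors $y_j$ satisfy $\sum_j|\Pi y_j|^2=2t$. So (D.3) applies to all but $o(N)$ of them. This gives $|\operatorname{diag}T_0|=o(1)$.

### D.2 Sparse Vectors

Let $\varpi(s)^2$ be the supremum of $\mathbb E[Z^2\mathbf 1_B]$ over events $B$ of probability at most $s$. It tends to zero with $s$. Every $g(\xi)$ is Gaussian. Hence, by Appendix A,
$$|g(\xi)|_s\le(\varpi(s)+o(1))\|\xi\|,\qquad|u^t|_s\le C\varpi(s)+o(1),$$
with constants independent of $t$.

Let $y$ be a known sparse unit vector. By these bounds $\Pi y=e(\xi_1)+O(\varpi(s))+o(1)$ with $\xi_1\perp\xi_*$. Put
$$\xi=(1-\mathsf K)^{-1}\xi_1,\qquad y'=y-e(\xi)+\sqrt v\,Fg(\xi).$$
By (C.1), $|\Pi y'|\le C(\varpi(s)+\varepsilon_t)+o(1)$. The first identity in (D.2) gives
$$T_0y=\frac{\sqrt v}\chi\,g(\xi)+T_0y' .$$
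Let $x$ be either a known sparse unit vector or $D_0m_0$. In the first case $|\langle x,g(\xi)\rangle|\le C\varpi(s)+o(1)$. In the second case this product is $o(1)$, because $\xi\perp\xi_*$. Applying (D.3) to $y'-\Pi y'$, we conclude in both cases that
$$|\langle x,T_0y\rangle|\le C(\varpi(s)+\varepsilon_t)+o(1).\tag{D.4}$$

To make this simultaneous in $x$ and $y$, replace $(1-X)^{-1}$ in (D.1) by the function $1/\max(1-X,c')$ of $X$. W.h.p. this changes nothing. The new matrix is always bounded. It is $C$-Lipschitz in $\tilde O$ for the Hilbert–Schmidt norm, because Lipschitz functions of symmetric matrices are Lipschitz in that norm.

On $SO(n)$, a $1$-Lipschitz function deviates from its mean by more than $\delta$ with probability at most $2e^{-cn\delta^2}$ [23, Theorem 5.17]. We apply this on each component of the orthogonal group. Each has probability $1/2$, so (D.4) controls the mean on both.

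The sparse unit vectors have a $1/4$-net, chosen support by support, of size at most $e^{CNs\log(1/s)}$. Choose $s$ so small that the union bound succeeds and $\varpi(s)\le\delta$. Then choose $t$ with $\varepsilon_t\le\delta$. This proves (b) for $T_0$ and the first part of (9).

### D.3 The Entrywise Square

For $x,y\in\{\pm1\}^N$ we have $\langle x,(T_0\circ T_0)y\rangle=N^{-1}\operatorname{tr}(xT_0yT_0)$. By (D.3), applied to coordinate vectors, this equals $\tau\langle x\rangle\langle y\rangle+o(1)$.

After the truncation above it is $CN^{-1/2}$-Lipschitz in $\tilde O$, so it concentrates at speed $N^2$. A union bound over the $4^N$ pairs, followed by convexity, makes the estimate simultaneous for all $x,y\in[-1,1]^N$.

Split any unit vector into a part with entries bounded by $s^{-1/2}$ and a sparse part. The two bounded parts contribute $o(1)$ to the bilinear form of $T_0\circ T_0-\tau\mathbf 1\otimes\mathbf 1$.

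For the sparse parts, restrict $T_0\circ T_0$ to any $sN$ rows. Its row sums are at most $C$. By (b), its column sums are at most $C\delta^2$. By Schur's test its norm is at most $C\delta$. The same restriction of $\mathbf 1\otimes\mathbf 1$ has norm at most $\sqrt s\le\delta$. This proves (c) for $T_0$.

### D.4 All Nearby Diagonal Matrices

Let $E\in\mathcal E$ and $\Xi=E-D_0$. This matrix is bounded by $2$, and at most $sN$ of its entries exceed $\delta$ in modulus. Therefore
$$|\Xi x|\le\delta|x|+2|x|_s,\qquad\|\Xi T_0\Xi\|\le C\delta ,$$
where the second bound uses (b) for $T_0$. So $\|(T_0\Xi)^2\|\le C\delta$, and $1-T_0\Xi$ has a bounded inverse.

Since $1-YE=(1-YD_0)(1-T_0\Xi)$, we get
$$T=(1-T_0\Xi)^{-1}T_0,\qquad T-T_0=T\,\Xi\,T_0 .$$
Thus $E^{-1}-Y$ has a bounded inverse on the convex set $\mathcal E$. It is positive at $D_0$, so it is positive throughout. This proves (a).

Next,
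$$|(T-T_0)x|\le C\big(\delta|x|+|T_0x|_s\big).$$
For sparse $x$ this proves (b). For $x=D_0m_0$ it proves (d), because $|Em-D_0m_0|\le C\delta$.

For coordinate vectors it shows that every row of $T-T_0$ has Euclidean norm at most $C\delta$. Hence the symmetric matrix $T\circ T-T_0\circ T_0$ has absolute row sums at most $C\delta$. This proves (c). ∎
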